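\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\def\Tr{\mathrm{Tr}}

\begin{document}
\title{Monochromatic subgraphs beyond iterated triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is planar unavoidable if some planar graph has a monochromatic copy of $H$ in each of its 2-edge-colorings. Axenovich, Schade, Thomassen and Ueckerdt asked whether this planar graph can always be taken to be an iterated triangulation, and whether some even cycle other than $C_4$ is planar unavoidable. Ma, Tang and Yu proved that at least one of the two answers is negative.

We show that the first answer is negative. There are infinitely many counterexamples, one of which has six vertices. We also construct a planar graph every 2-edge-coloring of which contains a monochromatic even cycle of length at least six. Our host graphs have treewidth four, which is best possible.
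\end{abstract}

\section{Introduction}

The notation $G\to H$ means that every coloring of the edges of $G$ with red and blue produces a monochromatic copy of $H$. Following Axenovich, Schade, Thomassen and Ueckerdt \cite{ASTU}, we call $H$ {\it planar unavoidable} if $G\to H$ for some finite planar graph $G$. Such a graph $H$ is bipartite by the Four Color Theorem, and outerplanar by a theorem of Gon\c{c}alves \cite{Go}.

The {\it iterated triangulation} $\Tr(n)$ is built from a triangle in $n$ rounds, each of which inserts a vertex of degree three into every inner face. Paths, trees of radius two and the cycle $C_4$ are shown to be planar unavoidable in \cite{ASTU}, and in each case an iterated triangulation can serve as $G$. This led to the following questions in \cite{ASTU}.
\begin{itemize}
\item[(Q1)] Does every planar unavoidable graph $H$ satisfy $\Tr(n)\to H$ for some $n$?
\item[(Q2)] Is $C_{2k}$ planar unavoidable for some $k\ge 3$?
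\end{itemize}

Let $C(a,b,c,d)$ be the 4-cycle with $a,b,c,d$ leaves attached to its four vertices, in cyclic order, and let $H^+=C(1,1,0,0)$. Ma, Tang and Yu \cite{MTY} proved that $\Tr(n)\to C(k,0,k,0)$ when $n$ is large in terms of $k$. Their main theorem goes the other way. It provides a 2-edge-coloring of $\Tr(n)$ with no monochromatic $H^+$ and no monochromatic cycle of length at least five, and another with no monochromatic $K_{2,3}$. So (Q1) and (Q2) cannot both have positive answers. As far as we know, neither question has been decided since; see \cite{BCM} for a recent account of related work.

Our main result settles (Q1).

\begin{theo}\label{main}
For every $k\ge 1$ there is a planar graph $G$ of treewidth at most four such that $G\to C(k,k,1,0)$ and $G\to C(k,1,k,0)$. In particular, $H^+$ is planar unavoidable.
\end{theo}

All these graphs contain $H^+$, so by \cite{MTY} each of them is a counterexample to (Q1). Our second result shows that the coloring of \cite{MTY} for cycles has no analogue for general planar graphs either, even if all odd cycles are permitted.

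\begin{theo}\label{cycles}
There is a planar graph of treewidth at most four every 2-edge-coloring of which contains a monochromatic even cycle of length at least six.
\end{theo}

Thus the cycles $C_6,C_8,\ldots$ cannot all be avoided at once. This does not decide (Q2), because the length of the cycle may depend on the coloring. Our last result shows that the treewidth in both theorems is optimal, and that no leaf can be added at the fourth vertex in Theorem~\ref{main}.

\begin{theo}\label{sharp}
\begin{itemize}
\item[(a)] Every graph of treewidth at most three, planar or not, has a 2-edge-coloring with no monochromatic $H^+$ and no monochromatic cycle of length at least five.
\item[(b)] Every planar graph has a 2-edge-coloring in which each monochromatic cycle of length at least four has a vertex incident with only two edges of that color. In particular, $C(1,1,1,1)$ is not planar unavoidable.
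\end{itemize}
\end{theo}

Up to symmetry, the only graphs $C(a,b,c,d)$ left undecided are those with $a,b,c\ge 2$ and $d=0$.

Theorems~\ref{main}, \ref{cycles} and \ref{sharp} are proved in Sections 2, 3 and 4, respectively. Both constructions use {\it bipyramids}. A bipyramid consists of a cycle, the {\it rim}, and two nonadjacent vertices, the {\it poles}, each joined to the whole rim. It is planar and has treewidth at most four. We will also use the fact that gluing two graphs of treewidth at most four along a clique preserves this bound.

\section{Monochromatic 4-cycles with leaves}

In this section we prove Theorem~\ref{main}. We use one result from \cite{ASTU}.

\begin{lem}[\cite{ASTU}]\label{c4}
$\Tr(16)\to C_4$.
\end{lem}

Let $\mathcal G$ be the class of finite planar graphs of treewidth at most four. It contains every $\Tr(n)$ and is closed under gluing along an edge. Let $G_0=K_2$, and obtain $G_{i+1}$ from $G_i$ as follows. For each edge $e$ of $G_i$, each $M\in\mathcal G$ on at most $i+3$ vertices (up to isomorphism), and each way of identifying an edge of $M$ with $e$, glue a new copy of $M$ along $e$. Then $G_i\in \mathcal G$ for all $i$, and the infinite graph $U=\bigcup_i G_i$ has the following property.
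\begin{itemize}
\item[$(*)$] Given an edge $xy$ of $U$, a graph $M\in\mathcal G$ with an edge $x'y'$, and a finite set $S\subseteq V(U)$, there is a copy of $M$ in $U$ with $x'=x$, $y'=y$ and all other vertices outside $S$.
\end{itemize}

Let $H\in\{C(k,k,1,0),C(k,1,k,0)\}$. If every $G_i$ had a 2-edge-coloring with no monochromatic $H$, then so would $U$, by K\"onig's infinity lemma. Hence it suffices to fix such a coloring of $U$ and derive a contradiction.

As in several arguments of \cite{ASTU,MTY}, we distinguish vertices by whether they have many edges of a given color. Put $K=2k+4$. Let $B$ be the set of vertices with fewer than $K$ red edges, and $R$ the set of vertices with fewer than $K$ blue edges. All degrees in $U$ are infinite, so $B\cap R=\emptyset$. When $x$ or $y$ lies in $B$ (respectively, $R$), we may require in $(*)$ that all new edges at that vertex be blue (respectively, red).

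Claims (1)--(3) below also hold when red and blue, and $R$ and $B$, are exchanged.

\begin{itemize}
\item[(1)] Every blue 4-cycle has at least two vertices in $R$.
\item[(2)] Let $C$ be a blue 4-cycle and let $x,y\in V(C)\setminus R$. Suppose that $x,y$ are consecutive on $C$ if $H=C(k,k,1,0)$, and opposite on $C$ if $H=C(k,1,k,0)$. Then no blue edge joins $V(C)\setminus\{x,y\}$ to a vertex outside $V(C)$.
\end{itemize}
A vertex of a blue 4-cycle which is not in $R$ has at least $2k+1$ blue edges leaving the cycle, and $H$ has $2k+1$ leaves. So if (1) fails, we can choose the leaves of a blue $H$ greedily. If (2) fails, we do the same, starting with the offending edge. $\Box$

\begin{itemize}
\item[(3)] If $x,y\in B$ are adjacent and $xzy$ is a blue path, then $z\in R$. If moreover $H=C(k,1,k,0)$, then $zx$ and $zy$ are the only blue edges at $z$.
\end{itemize}
By $(*)$ with $M=K_3$, there are infinitely many vertices $c$ for which $xzycx$ is a blue 4-cycle. So $z\in R$ by (1). If $H=C(k,1,k,0)$ and $zz'$ is a third blue edge at $z$, then choosing $c\ne z'$ contradicts (2). $\Box$

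\begin{itemize}
\item[(4)] There is a blue edge with both ends in $B$, or a red edge with both ends in $R$.
\end{itemize}
Suppose not. By Lemma~\ref{c4}, (1) and symmetry, we may assume that there is a vertex $u\in B$. Let $F\in\mathcal G$ consist of an edge $ua$, a path $s_1s_2s_3$ whose vertices are adjacent to both $u$ and $a$, and vertices $c_1,c_2$ with $c_i$ adjacent to $a,s_i,s_{i+1}$. We first find a copy of $F$ at $u$ in which
\begin{itemize}
\item[(i)] every $us_j$ is blue and every $as_j$ is red;
\item[(ii)] $a\notin B$, and no $s_j$ lies in $B\cup R$;
\item[(iii)] no path $ac_is_j$ is blue.
\end{itemize}
If $u$ has a neighbor $a\in R$, take a copy of $F$ on $ua$ whose new edges at $u$ are blue and whose new edges at $a$ are red. Then (i) and (iii) hold, and (ii) holds because (4) fails.

If $u$ has no neighbor in $R$, then by (1) no blue 4-cycle passes through $u$. Let $ua$ be any blue edge. At most one vertex has blue edges to both $u$ and $a$, so $(*)$ gives a copy of $F$ satisfying (i). The vertices $a,s_1,s_2,s_3$ are not in $R$, being neighbors of $u$, and are not in $B$, because (4) fails. So (ii) holds. A blue path $ac_is_j$ would give a blue 4-cycle through $u$, so (iii) holds too.

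The cycle $us_1s_2s_3u$ has no vertex in $R$, so it is not blue. By symmetry, let $s_1s_2$ be red. The red triangle $as_1s_2a$ has no vertex in $B$, so by (1), $c_1$ sends at most one red edge to it. By (iii), both $c_1s_1$ and $c_1s_2$ are blue. Now $us_1c_1s_2u$ is a blue 4-cycle with at most one vertex in $R$, contradicting (1). $\Box$

\medskip

By (4) and symmetry, let $uv$ be a blue edge with $u,v\in B$. Put $m=K+1$, and note that $m$ is odd. Let $D\in\mathcal G$ be obtained from the bipyramid with poles $u,b$ and rim $va_0a_1\ldots a_mv$ by inserting a vertex $c_i$ of degree three into the face $ua_{i-1}a_i$, for $1\le i\le m$. By $(*)$, we may fix a copy of $D$ on $uv$ in which every edge at $u$ or $v$ is blue. Write $a_{-1}=v$.

\begin{itemize}
\item[(5)] We have $a_0,a_m\in R$ and $b\notin B$, and no two consecutive vertices of $a_0\ldots a_m$ lie in $B$. If $0\le i\le m$ and $ba_i$ is blue, then $b,a_i\in R$.
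\end{itemize}
Applying (3) to $u,v$ gives $a_0,a_m\in R$. If $a_{i-1},a_i\in B$, then (3) applied to the path $a_{i-1}ua_i$ gives $u\in R$, which is false. If $ba_i$ is blue, then $ua_ibvu$ is a blue 4-cycle, so $b,a_i\in R$ by (1). Hence either $b\in R$ or $b$ has at least $m+1$ red edges. In both cases $b\notin B$. $\Box$

\begin{itemize}
\item[(6)] Let $0\le i\le m$ and suppose that $ba_0,\ldots,ba_i$ are red. If $i$ is even, then $a_i\in R$ and $a_{i-1}a_i$ is blue. If $i$ is odd, then $a_i\notin R$ and $a_{i-1}a_i$ is red.
\end{itemize}
We use induction on $i$. The case $i=0$ follows from (5) and the choice of $D$.

Let $i$ be odd. Then $a_{i-1}\in R$, the path $a_{i-1}ba_i$ is red, and $b\notin B$. So $a_i\notin R$ by (3). The cycle $ua_{i-2}a_{i-1}a_iu$ therefore has only one vertex in $R$, and its edges other than $a_{i-1}a_i$ are blue. By (1), $a_{i-1}a_i$ is red.

Let $i\ge 2$ be even. Since $a_{i-2}\in R$, it follows from (5) that the cycle $ba_{i-2}a_{i-1}a_ib$ has at most one vertex in $B$. Its edges other than $a_{i-1}a_i$ are red, so $a_{i-1}a_i$ is blue by (1). Thus the triangle $ua_{i-1}a_iu$ is blue.

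Suppose that $a_i\notin R$. Then neither $a_{i-1}$ nor $a_i$ is in $R$. If one of them were in $B$, then (3), applied to it and $u$, would put the other in $R$. So neither is in $B\cup R$. If $c_i$ has a blue edge to one of them, then $u,c_i,a_{i-1},a_i$ span a blue 4-cycle with at most one vertex in $R$. Otherwise, $ba_{i-1}c_ia_ib$ is a red 4-cycle with at most one vertex in $B$. Both contradict (1). $\Box$

\medskip

Since $m$ is odd and $a_m\in R$, (6) shows that $ba_j$ is blue for some $0\le j\le m$. Take the least such $j$. By (5), $b,a_j\in R$.

\begin{itemize}
\item[(7)] We may assume that $j$ is odd and $a_{j-1}a_j$ is red.
\end{itemize}

\noindent{\it Case} 1. $H=C(k,k,1,0)$.

Apply (2) to the blue cycle $ua_jbvu$ and the vertices $u,v$. It shows that no blue edge leaves this cycle at $b$ or $a_j$. In particular, $ba_j$ is the only blue edge among $ba_0,\ldots,ba_m$. As $m$ is odd, we may assume that $j$ is odd by reversing the path $a_0\ldots a_m$ if necessary. The edge $a_{j-1}a_j$ leaves the cycle at $a_j$, so it is red.

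\medskip
\noindent{\it Case} 2. $H=C(k,1,k,0)$.

We show that for every even $i$ with $0\le i\le j$, the only blue edges at $a_i$ are $a_iu$ and $a_ia_{i-1}$. For $i=0$ this follows from (3). For $i\ge 2$, (6) shows that $ba_{i-1}a_{i-2}$ is a red path between two adjacent vertices of $R$. By (3), $a_{i-1}\in B$ and $a_{i-1}$ has no further red edge. So $ua_ia_{i-1}$ is a blue path between two adjacent vertices of $B$, and (3) gives the assertion.

Since $ba_j$ is blue, $j$ must be odd. Taking $i=j-1$ shows that $a_{j-1}a_j$ is red. $\Box$

\medskip

By (7), $ba_{j-1}a_j$ is a red path between two adjacent vertices of $R$, so $a_{j-1}\in B$ by (3). But $j-1$ is even, so $a_{j-1}\in R$ by (6). This contradiction proves Theorem~\ref{main}. \qed

\section{Monochromatic even cycles}

In this section we prove Theorem~\ref{cycles}. Call a 2-edge-coloring {\it good} if it has no monochromatic even cycle of length at least six.

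We define plane triangulations $Q(n)$. Let $Q(0)$ be a triangle, whose vertices and edges we call {\it outer}. Obtain $Q(n+1)$ from $Q(n)$ by doing the following in every inner face $xyz$.
\begin{itemize}
\item[(i)] Insert a vertex $t$ adjacent to $x,y,z$.
\item[(ii)] Inside $xyt$, add vertices $s,p,r,q$ so as to form the bipyramid with poles $s,t$ and rim $xprqyx$. Then insert a vertex of degree three into each of the four faces at $r$.
\item[(iii)] Repeat (ii) inside $yzt$ and $zxt$, with $yz$ and $zx$ in place of $xy$.
\end{itemize}
Among the resulting faces inside $xyz$, only $xys$ contains both $x$ and $y$.

The next lemma rests on Sperner's lemma and its standard path-following proof. A related argument of Hex type is used for paths in \cite{ASTU}.

\begin{lem}\label{link}
In every good coloring of $Q(16)$, and for each color, some two outer vertices are joined by a path of that color which uses no outer edge.
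\end{lem}

\begin{proof}
Suppose that there is no such blue path. Consider the components of the spanning subgraph formed by the blue edges that are not outer. Give labels $1,2,3$ to the three components containing the outer vertices. Then repeatedly choose an unlabeled component with a labeled neighbor in $Q(16)$, and give it the label of that neighbor. In the end, the vertices of each label induce a connected subgraph, and every non-outer edge whose ends have different labels is red.

Call a triangle {\it rainbow} if it has all three labels. Let $T_0=Q(0)$. By Sperner's lemma, for $0\le i<16$ we may choose a rainbow triangle $T_{i+1}$ bounding a face of $Q(i+1)$ inside $T_i$. As these triangles are nested, a vertex on two of them lies on all those in between.

Moreover, $T_{16}$ is the only rainbow inner face of $Q(16)$. Otherwise, insert a vertex of degree three into the outer face and into each of two rainbow inner faces, and contract the three label classes. This gives a $K_{3,3}$ minor in a planar graph.

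\begin{itemize}
\item[(1)] There are $1\le i\le 11$ and an edge $xy$ common to $T_i,\ldots,T_{i+5}$ such that no other edge of these six triangles is outer.
\end{itemize}
If $T_6$ has an outer edge, take that edge and $i=1$. So assume that the closed disc bounded by $T_6$ has no outer edge. Let $\Gamma$ be the red subgraph in this disc. It contains $T_6$ and $T_{16}$.

Fix two labels. Enter the disc through the edge of $T_6$ with these two labels, and move from face to face of $Q(16)$, each time crossing a new edge with these two labels. A non-rainbow face has zero or two such edges, and $T_6$ has only one. So the walk ends in a rainbow face, which must be $T_{16}$. The crossed edges form a connected subgraph of $\Gamma$ that meets $T_6$ and $T_{16}$ and avoids the third label. As the two labels were arbitrary, no single vertex meets all paths from $T_6$ to $T_{16}$ in $\Gamma$.

Suppose that $T_6$ and $T_{16}$ are disjoint. By Menger's theorem, they are joined in $\Gamma$ by two disjoint paths which meet them only at their ends. Let $\lambda\ge 2$ be the total length of these paths. Closing them up along the two triangles gives red cycles of lengths $\lambda+3$ and $\lambda+4$. One of these lengths is even and at least six, a contradiction.

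So $T_6$ and $T_{16}$ share a vertex $x$. Let $P$ be a shortest path from $T_6-x$ to $T_{16}-x$ in $\Gamma-x$. If $P$ has length $\lambda\ge 2$, we again obtain red cycles of lengths $\lambda+3$ and $\lambda+4$. Hence $P$ has at most two vertices. By planarity, $P$ meets each of the eleven triangles $T_6,\ldots,T_{16}$, so some vertex $y$ of $P$ lies on six consecutive ones. The vertex $x$ lies on all eleven. $\Box$

\medskip

For $i\le h\le i+4$, let $W_h$ consist of the third vertex of $T_h$ and the vertices of $Q(h+1)$ strictly inside $T_h$.

\begin{itemize}
\item[(2)] For $i\le h\le i+4$, there is a red path from $x$ to $y$ of length at least three with all internal vertices in $W_h$.
\end{itemize}
Suppose not. Write $T_h=xyz$, and name the vertices inside it as in (i) and (ii). Then $T_{h+1}=xys$, so $s$ has the label of $z$. So does $t$, since otherwise $xzty$ or $xtzy$ is red. So do $p$ and $q$, since otherwise $xspty$ or $xsqty$ is red. Hence $xs,xt,xp$ and $ys,yt,yq$ are all red.

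Let $D$ be the subgraph of $Q(h+1)$ induced by the cycle $C=sptqs$, the vertex $r$, and the four vertices inserted around $r$. Any two vertices of $C$ can be ordered so that the first has a red edge to $x$ and the second has a red edge to $y$. Therefore
\[
\text{no red path in $D$ joins two vertices of $C$.}\tag{$\dagger$}
\]
In particular, $C$ is blue and $r$ has at most one red edge to $C$. Write $C=w_1w_2w_3w_4w_1$ so that $rw_1,rw_2,rw_3$ are blue, and let $f$ be the vertex inserted into $rw_1w_2$. If two of $fr,fw_1,fw_2$ were blue, then one of
\[
w_1fw_2rw_3w_4w_1,\qquad w_1frw_2w_3w_4w_1,\qquad w_1rfw_2w_3w_4w_1
\]
would be a blue 6-cycle. So two of them are red, and by $(\dagger)$ one of the paths $rfw_1$, $rfw_2$ is red. By $(\dagger)$ again, $rw_4$ is blue. We may now repeat the argument with $w_3,w_4,w_1,w_2$ in place of $w_1,w_2,w_3,w_4$. It gives a red path in $D$ from $r$ to $w_3$ or $w_4$. These two red paths together contradict $(\dagger)$. $\Box$

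\medskip

The sets $W_i,W_{i+2},W_{i+4}$ are pairwise disjoint. Of the three corresponding paths in (2), two have lengths of the same parity. They form a red even cycle of length at least six, a contradiction.
\end{proof}

We now prove Theorem~\ref{cycles}. Take an edge $xy$ and a path $s_1\ldots s_{45}$, and join every $s_i$ to $x$ and $y$; this graph is called a {\it fish} in \cite{ASTU}. Obtain $G$ by filling each of the faces $xs_is_{i+1}$ and $ys_is_{i+1}$ with a copy of $Q(16)$. Then $G$ is planar. It is built from copies of $K_4$ and bipyramids by gluing along triangles, so it has treewidth at most four. Suppose that $G$ has a good coloring.

Let $L_i$ be the union of the two copies of $Q(16)$ containing $s_is_{i+1}$. Call $s_is_{i+1}$ {\it marked} if $L_i$ has a monochromatic path from $x$ to $y$ of length at least three. Divide the vertices $s_1,\ldots,s_{45}$ into five disjoint paths on nine vertices each. If each of them had a marked edge, we would obtain five internally disjoint monochromatic paths from $x$ to $y$ of length at least three. Two of these would agree in color and parity, which is impossible in a good coloring. So, after renumbering, no edge of $s_1\ldots s_9$ is marked.

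\begin{itemize}
\item[(3)] For $1\le i\le 8$ and each color, $L_i-\{x,y\}$ has a path of that color from $s_i$ to $s_{i+1}$ of length at least two.
\end{itemize}
By symmetry, consider red. By Lemma~\ref{link}, each of the two copies of $Q(16)$ in $L_i$ has a red path of length at least two which joins two of its outer vertices and avoids the third. If (3) fails, these paths join $x$ to $\alpha$ and $y$ to $\beta$, for some $\alpha,\beta\in\{s_i,s_{i+1}\}$. Since $s_is_{i+1}$ is not marked, $\alpha\ne\beta$ and none of $x\beta$, $\beta\alpha$, $\alpha y$ is red. But then $x\beta\alpha y$ is a blue path, so $s_is_{i+1}$ is marked, a contradiction. $\Box$

\medskip

Three of the edges $xs_1,xs_3,xs_5,xs_7,xs_9$ have the same color, say red. The red paths from (3) form a path through $s_1,\ldots,s_9$ which avoids $x$. Together with the three red edges at $x$, it gives red cycles of lengths $d_1+2$, $d_2+2$ and $d_1+d_2+2$, for some $d_1,d_2\ge 4$. One of these lengths is even, and this contradiction proves Theorem~\ref{cycles}. \qed

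\section{Treewidth three and $C(1,1,1,1)$}

In this section we prove Theorem~\ref{sharp}. Both colorings come from a vertex partition and an orientation, a method used for trees in \cite{ASTU}. The first is essentially the coloring of \cite[Section 2]{MTY}, described without reference to the plane.

For (a), we may add edges so that the graph $G$ has a vertex ordering in which the earlier neighbors of each vertex form a clique of size at most three. Color the vertices properly with $1,2,3,4$ along this ordering. Let $R$ consist of the vertices colored 1 or 2, and let $B=V(G)\setminus R$. Color an edge red if its earlier end is in $R$, and blue otherwise. By symmetry, it suffices to consider the red subgraph.

Each vertex of $R$ has at most one earlier neighbor in $R$, so $G[R]$ is a forest. The red edges at a vertex of $B$ go to its earlier neighbors in $R$. There are at most two of these, and if there are two then they are adjacent.

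Let $C$ be a red cycle. If $C$ had three or more vertices in $R$, then replacing each of its vertices in $B$ by the edge between its two neighbors would give a cycle in $G[R]$. So $C$ has at most two vertices in $R$. No two vertices of $B$ are consecutive on $C$, so $C$ has length at most four. If its length is four, then two opposite vertices of $C$ lie in $B$ and have no other red edges. Hence there is no red $H^+$, and (a) follows.

For (b), we need the following result of Thomassen \cite{Th}, which was found again by Knauer, Rambaud and Ueckerdt \cite{KRU}.

\begin{lem}[\cite{Th,KRU}]\label{partition}
The vertex set of every planar graph can be partitioned into two sets, each inducing a subgraph with no cycle of length at least four.
\end{lem}

Let $R,B$ be such a partition of a planar graph $G$. The edges between $R$ and $B$ form a bipartite planar graph, each subgraph of which on $n\ge 1$ vertices has at most $2(n-1)$ edges. By the theorem of Nash-Williams \cite{NW}, this graph is a union of two forests, so it has an orientation with all outdegrees at most two. Color each of its edges red if the head is in $R$, and blue otherwise. Color the edges inside $R$ red and those inside $B$ blue.

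Every vertex of $B$ now has at most two red edges, and every red cycle of length at least four contains a vertex of $B$. The same holds with the colors and the parts exchanged. This proves (b) and completes the proof of Theorem~\ref{sharp}. \qed

\begin{thebibliography}{9}

\bibitem{ASTU} M. Axenovich, U. Schade, C. Thomassen and T. Ueckerdt, Planar Ramsey graphs, {\it Electron. J. Combin.} 26(4) (2019), P4.9.

\bibitem{BCM} A. Baldacchino, Y. Caro and X. Mifsud, Ramsey properties of maximal (outer)planar graphs, arXiv:2609.05268.

\bibitem{Go} D. Gon\c{c}alves, Edge partition of planar graphs into two outerplanar graphs, {\it Proc. 37th ACM Symposium on Theory of Computing} (2005), 504--512.

\bibitem{KRU} K. Knauer, C. Rambaud and T. Ueckerdt, Partitioning a planar graph into two triangle-forests, arXiv:2401.15394.

\bibitem{MTY} J. Ma, T. Tang and X. Yu, Monochromatic subgraphs in iterated triangulations, {\it Electron. J. Combin.} 27(4) (2020), P4.18.

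\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, {\it J. London Math. Soc.} 39 (1964), 12.

\bibitem{Th} C. Thomassen, Decomposing a planar graph into degenerate graphs, {\it J. Combin. Theory Ser. B} 65 (1995), 305--314.

\end{thebibliography}
\end{document}
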